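\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\reach}{Reach}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\La}{\mathbb{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Vo}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of convergence for Voronoi-based estimators of Minkowski tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Voronoi-based estimators of Minkowski tensors due to Hug, Kiderlen, and Svane converge because the Voronoi tensor measures of a compact set are H\"older continuous, with exponent $1/2$, in the Hausdorff metric. This paper gives an elementary proof of that theorem for arbitrary compact sets. Each point of a parallel set is moved a fraction of the way towards its nearest point. Little volume is lost, and the metric projection is uniformly stable on the set that remains. This replaces both of the auxiliary theorems in the original proof and yields explicit constants.
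\end{abstract}

\section{Introduction}

Minkowski tensors extend volume, surface area, and the other intrinsic volumes to descriptors that also record the position and anisotropy of an object; see \cite{HKP} for many applications. In practice, the object $K\subseteq\R^d$ is often known only through a finite sample, such as the black pixels of a digital image. Hug, Kiderlen, and Svane \cite{HKS}, building on \cite{CCM,MOG}, constructed estimators that recover all Minkowski tensors of a set of positive reach as the sample approaches the set. The purpose of the present paper is to give a short and elementary proof of their convergence theorem.

We first recall the result. Let $K^R$ be the set of points within distance $R$ of a compact set $K$, and let $p_K(x)$ be the point of $K$ nearest to $x$. The estimators are linear combinations of the \emph{Voronoi tensor measures}
\begin{equation}\label{defV}
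\Vo_R^{r,s}(K;A)=\int_{K^R}\one_A(p_K(x))\,p_K(x)^r(x-p_K(x))^s\,dx,
\end{equation}
evaluated at the sample. The main theorem of \cite{HKS}, Theorem 4.1 there, states that
\begin{equation}\label{intro}
d_{bL}\big(\Vo_R^{r,s}(K;\cdot),\Vo_R^{r,s}(L;\cdot)\big)\le C(d,R,\rho,r,s)\,d_H(K,L)^{\frac12}
\end{equation}
for all nonempty compact subsets $K,L$ of the ball $B(0,\rho)$. Here $d_{bL}$ is the bounded Lipschitz metric and $d_H$ the Hausdorff metric.

To prove \eqref{intro}, one has to bound the volume of the symmetric difference $K^R\Delta L^R$ and the $L^1$-norm of $p_K-p_L$. In \cite{HKS}, both tasks are reduced to theorems of Chazal, Cohen-Steiner, and M\'erigot \cite{CCM}. The first of these uses area bounds for the level sets of a distance function and the coarea formula. The second is a stability theorem for gradients of convex functions, proved by integral geometry.

We obtain both bounds from one construction, which is easiest to picture when $K$ is finite. Then $K^R$ is tiled by truncated Voronoi cells. Shrink each cell about its own site by the factor $1-t$, as in Figure~\ref{fig}, and put $\delta=d_H(K,L)$. The shrunken cells miss at most the fraction $td$ of the volume of $K^R$. For $t=\delta/R$ they lie in $L^R$, which gives the first bound. Moreover, a point of a shrunken cell prefers its site to all others by a definite margin, and this forces $|p_K-p_L|^2\le 4R\delta/t$ at such points of $L^R$. Letting $t$ vary gives the second bound. The use of such a contraction for volume estimates goes back to Kneser \cite{Kneser}. What we add is that it also controls the projections.

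\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \w in {90,210,330}{
\begin{scope}[rotate=\w]
\begin{scope}[shift={(1,0)}]
\fill[gray!30,scale=0.8] (-1,0) -- (0,-1.732) arc (-90:90:1.732) -- cycle;
\draw[blue] (-1,0) -- (0,-1.732) arc (-90:90:1.732) -- cycle;
\fill (0,0) circle (0.06);
\end{scope}
\end{scope}}
\end{tikzpicture}
\caption{The truncated Voronoi cells of three points (blue) and the shrunken cells (grey) for $t=1/5$.}
\label{fig}
\end{figure}

Section~\ref{tensors} fixes the notation and recalls the estimators. The two bounds are proved in Section~\ref{contraction}. In Section~\ref{convergence} we deduce \eqref{intro} and its companions, and in Section~\ref{digital} the convergence for digital images. Section~\ref{known} compares the argument with earlier ones. The entire proof of \eqref{intro} consists of Lemma~\ref{shrink}, Proposition~\ref{bounds}, and the proof of Theorem~\ref{main}.

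\section{Minkowski tensors and their estimators}\label{tensors}

We follow the notation of \cite{HKS}. The closed Euclidean ball with center $x$ and radius $\rho$ is $B(x,\rho)$. The unit ball of $\R^j$ has volume $\kappa_j$ and surface area $\omega_j=j\kappa_j$. Volume in $\R^d$ is the Hausdorff measure $\Ha^d$. A map with Lipschitz constant $c$ multiplies diameters by at most $c$, and hence it multiplies $\Ha^d$ by at most $c^d$.

Let $\mathcal C^d$ be the class of nonempty compact subsets of $\R^d$. For $K\in\mathcal C^d$, let $d_K(x)$ be the distance from $x$ to $K$, and let $K^R=\{x\mid d_K(x)\le R\}$. The Hausdorff distance $d_H(K,L)$ is the least $\delta\ge0$ with $K\subseteq L^\delta$ and $L\subseteq K^\delta$. By the triangle inequality,
\begin{equation}\label{dist}
|d_K(x)-d_L(x)|\le d_H(K,L),\qquad x\in\R^d.
\end{equation}
The \emph{metric projection} $p_K(x)$ is defined when $x$ has exactly one nearest point in $K$. It is classical that this holds for almost all $x$; a proof is included in Remark~\ref{unique}. By compactness of $K$, the map $p_K$ is continuous on its domain, and so it is measurable. For $x\notin K$ in this domain, we put $u_K(x)=(x-p_K(x))/d_K(x)$.

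Products and powers of vectors are symmetric tensor products. The norm $|T|$ of a tensor is the maximum of $|T(v_1,\dots,v_m)|$ over unit vectors $v_i$. We need only that $y_1\cdots y_m$ is linear in each factor and that
\begin{equation}\label{norm}
|y_1\cdots y_m|\le|y_1|\cdots|y_m|.
\end{equation}
For tensor-valued Borel measures of the same rank, the \emph{bounded Lipschitz metric} is
\[
d_{bL}(\mu,\nu)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big|\ \Big|\ |f|_\infty+\Lip(f)\le1\Big\},
\]
where $f$ is real-valued and $\Lip(f)$ is its Lipschitz constant. For $K\in\mathcal C^d$, $R>0$, and $r,s\in\N_0$, formula \eqref{defV} defines such a measure on $\R^d$. If the argument $A$ of a measure is omitted, the total measure is meant.

The rest of this section is needed only for the corollaries. The \emph{reach} of a closed set $K$, written $\reach(K)$, is the supremum of all $R$ such that $p_K$ is defined on all of $K^R$. If $K\in\mathcal C^d$ has positive reach, its \emph{support measures} $\Lambda_0(K;\cdot),\dots,\Lambda_{d-1}(K;\cdot)$ are the finite signed measures on $\Sigma=\R^d\times S^{d-1}$ determined by the local Steiner formula \cite{Federer,Zahle,HLW}. It states that
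\[
\int_{K^R\setminus K}g(p_K,u_K,d_K)\,d\Ha^d
=\sum_{k=0}^{d-1}\omega_{d-k}\int_\Sigma\int_0^R g(x,u,\tau)\,\tau^{d-k-1}\,d\tau\,\Lambda_k(K;d(x,u))
\]
for $0<R<\reach(K)$ and locally bounded Borel functions $g$. For $0\le k<d$ and Borel sets $A\subseteq\R^d$, the \emph{local Minkowski tensors} are
\[
\Phi_k^{r,s}(K;A)=\frac{1}{r!s!}\frac{\omega_{d-k}}{\omega_{d-k+s}}\int_{A\times S^{d-1}}x^ru^s\,\Lambda_k(K;d(x,u)).
\]
In addition, $\Phi_d^{r,0}(K;A)=\frac1{r!}\int_{K\cap A}x^r\,dx$ and $\Phi_d^{r,s}=0$ for $s\ge1$. The total measures $\Phi_k^{r,s}(K)$ are the \emph{Minkowski tensors}. With $g=\one_A(x)x^ru^s\tau^s$, the Steiner formula gives
\begin{equation}\label{steiner}
\Vo_R^{r,s}(K;\cdot)=r!s!\sum_{k=0}^d\kappa_{d-k+s}R^{d-k+s}\,\Phi_k^{r,s}(K;\cdot).
\end{equation}

Fix radii $0<R_0<\dots<R_d$. The matrix with $(j,k)$-entry $r!s!\,\kappa_{d-k+s}R_j^{d-k+s}$ is a Vandermonde matrix up to nonzero row and column factors, so it has an inverse $(b_{kj})$. The estimator of \cite{HKS} based on $L\in\mathcal C^d$ is
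\begin{equation}\label{estimator}
\hat\Phi_k^{r,s}(L;\cdot)=\sum_{j=0}^db_{kj}\,\Vo_{R_j}^{r,s}(L;\cdot),\qquad k=0,\dots,d.
\end{equation}
By \eqref{steiner}, we have $\hat\Phi_k^{r,s}(K;\cdot)=\Phi_k^{r,s}(K;\cdot)$ whenever $\reach(K)>R_d$.

\section{Contraction of a parallel set}\label{contraction}

In this section, $K,L\in\mathcal C^d$ and $R>0$ are arbitrary, and $\delta=d_H(K,L)$. For $0<t<1$, define
\[
S_t=\big\{(1-t)x+tp\ \big|\ x\in K^R,\ p\in K,\ |x-p|=d_K(x)\big\}.
\]
This set is compact, since the admissible pairs $(x,p)$ form a compact set. If $K$ is finite, $S_t$ is the union of the shrunken cells in Figure~\ref{fig}.

\begin{lemma}\label{shrink}
Let $0<t<1$.
\begin{itemize}
\item[\rm(a)] We have $S_t\subseteq K^{(1-t)R}$ and $\Ha^d(K^R\setminus S_t)\le td\,\Ha^d(K^R)$.
\item[\rm(b)] Every $y\in S_t$ has a unique nearest point in $K$. If, in addition, $y\in L^R$ and $q$ is a point of $L$ nearest to $y$, then $|p_K(y)-q|^2\le 4R\delta/t$.
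\end{itemize}
\end{lemma}

\begin{proof}
Write $y=(1-t)x+tp$ with $(x,p)$ as in the definition of $S_t$.

(a) The inclusion follows from $|y-p|=(1-t)d_K(x)$. Let $y'=(1-t)x'+tp'$ come from a second admissible pair. Since $p$ is nearest to $x$ and $p'$ is nearest to $x'$,
\[
2\langle x-x',p-p'\rangle=\big(|x-p'|^2-|x-p|^2\big)+\big(|x'-p|^2-|x'-p'|^2\big)\ge0.
\]
Therefore
\[
|y-y'|=|(1-t)(x-x')+t(p-p')|\ge(1-t)|x-x'|.
\]
Thus $y\mapsto x$ is a well-defined map from $S_t$ onto $K^R$ with Lipschitz constant at most $1/(1-t)$. Hence $\Ha^d(S_t)\ge(1-t)^d\Ha^d(K^R)\ge(1-td)\Ha^d(K^R)$.

(b) For every $q\in\R^d$, the function $z\mapsto|z-q|^2-|z-p|^2$ is affine, so
\begin{equation}\label{affine}
|y-q|^2-|y-p|^2=(1-t)\big(|x-q|^2-|x-p|^2\big)+t|p-q|^2.
\end{equation}
If $q\in K\setminus\{p\}$, the right side is positive. This shows that $p_K(y)=p$.

Now let $y\in L^R$, and let $q\in L$ be nearest to $y$. As $|x-q|\ge d_L(x)$, equation \eqref{affine} yields
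\[
t|p-q|^2\le\big(d_L(y)^2-d_K(y)^2\big)+(1-t)\big(d_K(x)^2-d_L(x)^2\big).
\]
By \eqref{dist}, both differences of squares have the form $\alpha^2-\beta^2$ with $0\le\alpha\le R$ and $\alpha-\beta\le\delta$. Since $\alpha^2-\beta^2\le2\alpha(\alpha-\beta)\le2R\delta$, we get $t|p-q|^2\le4R\delta$.
\end{proof}

\begin{remark}\label{unique}
The points of $K^R$ with several nearest points in $K$ lie in $K^R\setminus S_t$ for every $t$. Letting $t\to0$ in (a) shows that they form a null set.
\end{remark}

The two bounds announced in the introduction come from two choices of $t$.

\begin{proposition}\label{bounds}
We have
\begin{align}
\Ha^d(K^R\setminus L^R)&\le\frac{d\,\delta}{R}\,\Ha^d(K^R),\label{vol}\\
\int_{K^R\cap L^R}|p_K(x)-p_L(x)|\,dx&\le4\sqrt{dR\delta}\;\Ha^d(K^R).\label{proj}
\end{align}
\end{proposition}

\begin{proof}
We may assume $\delta>0$. Inequality \eqref{vol} is trivial for $\delta\ge R$. Otherwise take $t=\delta/R$. Then $S_t\subseteq K^{R-\delta}\subseteq L^R$, and Lemma~\ref{shrink}(a) gives \eqref{vol}.

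For $\lambda>0$, let $E_\lambda$ be the set of points in $K^R\cap L^R$ where $|p_K-p_L|>\lambda$. Put $\lambda_0=2\sqrt{dR\delta}$. If $\lambda>\lambda_0$, take $t=4R\delta/\lambda^2<1$. By Lemma~\ref{shrink}(b), the set $E_\lambda$ does not meet $S_t$, so part (a) gives
\begin{equation}\label{weak}
\Ha^d(E_\lambda)\le(\lambda_0/\lambda)^2\,\Ha^d(K^R).
\end{equation}
Hence the integral in \eqref{proj} equals
\[
\int_0^\infty\Ha^d(E_\lambda)\,d\lambda\le\Big(\lambda_0+\int_{\lambda_0}^\infty\frac{\lambda_0^2}{\lambda^2}\,d\lambda\Big)\Ha^d(K^R)=2\lambda_0\,\Ha^d(K^R).\qedhere
\]
\end{proof}

\section{Convergence properties}\label{convergence}

Let $R,\rho>0$ and $r,s\in\N_0$. For $K,L\in\mathcal C^d$ contained in $B(0,\rho)$, we write $\delta=d_H(K,L)$ and
\[
V=\max\{\Ha^d(K^R),\Ha^d(L^R)\}\le\kappa_d(\rho+R)^d.
\]

\subsection{The convergence theorem}

The next theorem is \cite[Theorem 4.1]{HKS} with an explicit constant.

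\begin{thm}\label{main}
For all $K,L\in\mathcal C^d$ contained in $B(0,\rho)$,
\[
d_{bL}\big(\Vo_R^{r,s}(K;\cdot),\Vo_R^{r,s}(L;\cdot)\big)\le\rho^rR^s\Big(2+4R+4s+\frac{4rR}{\rho}\Big)V\sqrt{\frac{d\,\delta}{R}}.
\]
In particular, \eqref{intro} holds with a constant depending only on $d,R,\rho,r,s$.
\end{thm}

\begin{proof}
Let $|f|_\infty+\Lip(f)\le1$ and put
\[
F_K(x)=f(p_K(x))\,p_K(x)^r(x-p_K(x))^s.
\]
The integral of $f$ with respect to $\Vo_R^{r,s}(K;\cdot)$ is $\int_{K^R}F_K\,dx$. By \eqref{norm}, we have $|F_K|\le\rho^rR^s$ on $K^R$. The same holds for $L$. On $K^R\cap L^R$, replace the $1+r+s$ factors of $F_K$ by those of $F_L$, one at a time. Each factor changes by at most $|p_K-p_L|$, so
\[
|F_K-F_L|\le\rho^rR^s\Big(1+\frac r\rho+\frac sR\Big)|p_K-p_L|.
\]
It follows that $\big|\int_{K^R}F_K\,dx-\int_{L^R}F_L\,dx\big|$ is at most
\begin{equation}\label{split}
\rho^rR^s\bigg[\Big(1+\frac r\rho+\frac sR\Big)\int_{K^R\cap L^R}|p_K-p_L|\,dx+\Ha^d(K^R\Delta L^R)\bigg].
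\end{equation}
By \eqref{proj}, the integral is at most $4RV\sqrt{d\,\delta/R}$. By \eqref{vol}, applied to $(K,L)$ and to $(L,K)$,
\begin{equation}\label{symdif}
\Ha^d(K^R\Delta L^R)\le2V\min\{1,d\,\delta/R\}\le2V\sqrt{d\,\delta/R}.
\end{equation}
Inserting these two bounds in \eqref{split} proves the theorem.
\end{proof}

For $r=s=0$, the total measure is the volume of the parallel set. Thus \eqref{vol} also gives the linear rate of \cite[Theorem 4.2]{HKS}.

\begin{thm}\label{scalar}
For all $K,L\in\mathcal C^d$, we have $|\Vo_R^{0,0}(K)-\Vo_R^{0,0}(L)|\le V d\,\delta/R$.
\end{thm}

\subsection{Consequences for the estimators}

The following corollary contains \cite[Corollary 4.6]{HKS}.

\begin{corollary}\label{consistent}
Let $0<R_0<\dots<R_d$. There is a constant $C=C(d,R_0,\dots,R_d,\rho,r,s)$ with the following property. If $K,L\in\mathcal C^d$ lie in $B(0,\rho)$ and $\reach(K)>R_d$, then, for $k=0,\dots,d$,
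\[
\big|\hat\Phi_k^{r,s}(L)-\Phi_k^{r,s}(K)\big|\le d_{bL}\big(\hat\Phi_k^{r,s}(L;\cdot),\Phi_k^{r,s}(K;\cdot)\big)\le C\,d_H(K,L)^{\frac12}.
\]
If $r=s=0$, the left side is at most $C\,d_H(K,L)$.
\end{corollary}

\begin{proof}
For the first inequality, take $f=1$. By \eqref{steiner} and \eqref{estimator},
\[
\hat\Phi_k^{r,s}(L;\cdot)-\Phi_k^{r,s}(K;\cdot)=\sum_{j=0}^db_{kj}\big(\Vo_{R_j}^{r,s}(L;\cdot)-\Vo_{R_j}^{r,s}(K;\cdot)\big),
\]
where the $b_{kj}$ do not depend on $K$ or $L$. Now apply Theorems~\ref{main} and~\ref{scalar} to each summand.
\end{proof}

To localize also in the normal direction, \cite{HKS} uses the shell $D_K=K^R\setminus K^{R/2}$ and the measure on $\Sigma\subseteq\R^{2d}$ given by
\[
\overline\Vo_R^{r,s}(K;B)=\int_{D_K}\one_B(p_K(x),u_K(x))\,p_K(x)^r(x-p_K(x))^s\,dx.
\]
The corresponding result \cite[Theorem 4.7]{HKS} follows in the same way.

\begin{thm}\label{shell}
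Theorem~\ref{main} holds for $\overline\Vo_R^{r,s}$ if the summand $2$ in the constant is replaced by $21$.
\end{thm}

\begin{proof}
Repeat the proof of Theorem~\ref{main} with $D_K,D_L$ in place of $K^R,L^R$ and $f(p_K,u_K)$ in place of $f(p_K)$. Nonzero vectors satisfy $\big|v/|v|-w/|w|\big|\le2|v-w|/|v|$, so $|u_K-u_L|\le(4/R)|p_K-p_L|$ on $D_K\cap D_L$. The factor $1+r/\rho+s/R$ in \eqref{split} therefore increases by $4/R$, which adds $16$ to the constant. Moreover, $D_K\Delta D_L$ is contained in $(K^R\Delta L^R)\cup(K^{R/2}\Delta L^{R/2})$. By \eqref{symdif} for $R$ and $R/2$, its volume is at most $(2+2\sqrt2)V\sqrt{d\,\delta/R}$, and $2+2\sqrt2<5$.
\end{proof}

\section{Application to digital images}\label{digital}

Let $\La$ be a lattice of full rank in $\R^d$ with covering radius $\mu$, so that every closed ball of radius $a\mu$ meets $a\La$. The digital image of $K$ at resolution $1/a$ is $K\cap a\La$. A set $K\in\mathcal C^d$ is \emph{topologically regular} if its interior is dense in it. Such a set is \emph{$\gamma$-regular} if both $K$ and the closure of $\R^d\setminus K$ have reach at least $\gamma>0$.

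For completeness, we derive the multigrid convergence result \cite[Corollary 5.2]{HKS}. The sampling argument below is essentially the one given there.

\begin{corollary}\label{multigrid}
Let $K\in\mathcal C^d$ be topologically regular. As $a\to0_+$, the measures $\Vo_R^{r,s}(K\cap a\La;\cdot)$ converge to $\Vo_R^{r,s}(K;\cdot)$ in the metric $d_{bL}$. If $\reach(K)>R_d$, then
\[
\hat\Phi_k^{r,s}(K\cap a\La)\to\Phi_k^{r,s}(K),\qquad k=0,\dots,d.
\]
If, moreover, $K$ is convex or $\gamma$-regular, the error of these estimators is $O(\sqrt a)$, and it is $O(a)$ when $r=s=0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Corollary~\ref{consistent}, it suffices to show that $d_H(K,K\cap a\La)$ tends to $0$, and that it is $O(a)$ in the two special cases.

Given $\eps>0$, cover $K$ by finitely many open balls of radius $\eps$ centered at interior points of $K$. For small $a$, each center is within distance $\eps$ of $K\cap a\La$. Then $d_H(K,K\cap a\La)\le2\eps$.

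Next, suppose that $K$ is a union of convex sets, each containing a ball of a fixed radius $\eta>0$. Let $x\in K$, and let $B$ be such a ball in a convex piece containing $x$. If $\tau=a\mu/\eta\le1$, then $(1-\tau)x+\tau B$ is a ball of radius $a\mu$ in $K$. It contains a point of $a\La$, and all its points are within distance $\tau\diam K$ of $x$. Hence $d_H(K,K\cap a\La)=O(a)$. This covers convex $K$.

Finally, a $\gamma$-regular set $K$ is a union of balls of radius $\eta=\gamma/2$. To see this, let $M$ be the closure of $\R^d\setminus K$ and let $x$ be interior to $K$. If $d_M(x)\ge\eta$, then $B(x,\eta)\subseteq K$. If $0<d_M(x)<\eta$, then, since $\eta<\reach(M)$, the point $z=p_M(x)+\eta\,u_M(x)$ satisfies $d_M(z)=\eta$ by \cite[Theorem 4.8(6)]{Federer}. Thus $x\in B(z,\eta)\subseteq K$. The union of all balls of radius $\eta$ in $K$ is compact and contains the interior of $K$, so it equals $K$.
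\end{proof}

\section{Comparison to known proofs}\label{known}

The statements in Sections~\ref{convergence} and~\ref{digital} are, apart from the explicit constants, those of \cite{HKS}. The splitting \eqref{split} is taken from \cite{CCM,MOG,HKS}, and inequalities of the form \eqref{vol} and \eqref{proj}, with other constants, are due to \cite{CCM}. The difference lies in how these two inequalities are proved.

In \cite{CCM}, the projection is treated as the gradient of the convex function $(|x|^2-d_K(x)^2)/2$. An $L^1$-estimate for the derivatives of uniformly close convex functions is proved on an interval and then integrated over all lines. The same theorem is used in \cite{CLMT} for distance-like functions. Delalande and M\'erigot \cite[Section 5]{DM} refine it to an $L^2$-estimate, again by reduction to lines. A shorter, standard route to an $L^2$-bound is to integrate $|\nabla(d_K^2-d_L^2)|^2$ by parts against a cut-off function. This requires the almost everywhere differentiability of convex functions and the fact that their distributional Laplacians are measures. All these arguments apply to general convex functions, whereas ours is tailored to projections and gives only the weak $L^2$-estimate \eqref{weak}. However, each of them must be supplemented by a separate proof of the volume bound. Here, the proof of the volume bound already does most of the work: the projection bound costs only the identity \eqref{affine} and one elementary integral, and no function is differentiated.

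The closest geometric approach is that of M\'erigot \cite{Merigot}. He also estimates the sets $E_\lambda$, and he also uses a Lipschitz property of the extension along normal segments. He places $E_\lambda$ in a neighborhood of a filtered medial axis and bounds the covering numbers of that axis. This gives every H\"older exponent below $1/(4d-2)$. Measuring $K^R\setminus S_t$ directly avoids the medial axis and gives the exponent $1/2$.

Part (a) of Lemma~\ref{shrink} is not new. It is the argument by which Kneser \cite{Kneser} compared the volumes of parallel sets; see also \cite{Stacho}, and \cite[Appendix A]{MMS} for a recent version with the Voronoi cells of a finite set. The Lipschitz estimate in its proof is the familiar one for monotone maps, due to Minty \cite{Minty}. Part (b) is a counterpart of the classical pointwise bound of order $\sqrt\delta$ for projections onto convex bodies, which Hug and Schneider \cite{HS} use to prove H\"older continuity of support measures. For nonconvex sets no uniform bound of this kind holds on all of $K^R\cap L^R$, but one does hold on $S_t\cap L^R$. To our knowledge, the two parts have not been combined before to prove \eqref{proj} or Theorem~\ref{main}.

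\end{document}
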